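\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Ls}{\mathcal L^s}
\newcommand{\e}{\varepsilon}

\title{Uniqueness for fractional parabolic and elliptic equations\\
with a density, by averaging over dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Punzo and Valdinoci on
uniqueness in weighted Lebesgue spaces for the fractional heat equation with
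a variable density. The proof needs fewer hypotheses and also applies to the
elliptic equation.
\end{abstract}

\section{Introduction}

The subject of this note is the nonlocal Cauchy problem
\begin{equation}\label{par}
\begin{cases}
\rho\,\partial_t u+(-\Delta)^s u=0 & \text{in } S_T:=\RN\times(0,T],\\
u=0 & \text{in } \RN\times\{0\},
\end{cases}
\end{equation}
where $N\ge1$, $s\in(0,1)$, and the density $\rho=\rho(x)$ is continuous and
positive. Write $\jx:=(1+|x|^2)^{1/2}$ and, for $p\ge1$ and $\beta>0$,
\[
L^p_\beta(S_T):=\Big\{u \text{ measurable}:\
\int_0^T\!\!\int_\RN |u|^p\jx^{-\beta}\,dx\,dt<\infty\Big\};
\]
the space $L^p_\beta(\RN)$ is defined likewise. The question is for which
$\beta$ and $\rho$ the only solution of \eqref{par} in $L^p_\beta(S_T)$ is zero.

\medskip
\noindent{\bf (a) Known results in the local case.}
For $s=1$, uniqueness classes go back to Tikhonov \cite{Ti}. Aronson and Besala
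\cite{AB} treated unbounded coefficients in weighted $L^1$ spaces. Their method
is to test the equation with a positive supersolution of the adjoint equation,
multiplied by a cut-off function.

\medskip
\noindent{\bf (b) Known results in the fractional case.}
For $\rho\equiv1$, uniqueness in $L^1_{N+2s}(S_T)$ was proved in \cite{BPSV} by
means of the fractional heat kernel; see also \cite{BSV,GQSV}. For variable
$\rho$ the basic result is due to Punzo and Valdinoci \cite[Theorem 2.5]{PV},
and it is restated below as Theorem \ref{main}.

Their proof follows the scheme of \cite{AB} and has two substantial parts.
First, the error in the fractional Leibniz formula for the product of the
supersolution and the cut-off is estimated on a covering of $\RN\times\RN$ by
six regions. Second, $e^{-\lambda t}\jx^{-\beta}$ is shown to be a
supersolution. This uses a superharmonicity criterion from \cite{FV} when
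$\beta\le N-2s$, and three asymptotic regimes of a hypergeometric function
otherwise. The estimates of \cite[Lemma 2.1]{BV} could replace these
asymptotics, but they give neither the first part nor the sign needed when
$\beta\le N-2s$. The later extension to equations with drift \cite{MP} relies
on the same two parts. Supersolutions are also the tool in \cite{BMP}, which
treats mixed local and nonlocal elliptic equations.

\medskip
\noindent{\bf (c) Outline of the proof.}
We test the equation with the cut-off function alone. If $\gamma$ is a radially
nonincreasing cut-off and $\gamma_R(x)=\gamma(x/R)$, convexity gives
\begin{equation}\label{basic}
\int_\RN\rho\,|u(x,\tau)|^p\,\gamma_R\,dx\le
-\int_0^\tau\!\!\int_\RN|u|^p\,(-\Delta)^s\gamma_R\,dx\,dt .
\end{equation}
Instead of letting $R\to\infty$, we \emph{integrate \eqref{basic} over
$R\in(1,\infty)$ against $R^{-\sigma-1}$}. Two exponents are used.
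\begin{itemize}
\item For $\sigma=N-2s$, the integral in $R$ becomes an average of
$(-\Delta)^s\gamma$ over a ball, and this average is nonnegative because
$\gamma$ is nonincreasing. We get uniqueness in $L^p_N(S_T)$ for \emph{every}
density.
\item If $\rho\ge K\jx^{-\alpha}$ with $\alpha<2s$, then $\sigma=N+2s-\alpha$
turns \eqref{basic} into a Gronwall inequality. We get uniqueness among
\emph{all} solutions in the sense of \cite{PV}.
\end{itemize}
These two statements contain the four cases of \cite[Theorem 2.5]{PV}. No
supersolution, Leibniz formula, heat kernel or special function is needed, and
the proof uses only basic integration theory.

Several ingredients are borrowed. The convexity inequality is that of Kato
\cite{Ka} and of C\'ordoba and C\'ordoba \cite{CC}. Inequality \eqref{basic},
for general test functions, is also the starting point of \cite{PV}. The decay
of $(-\Delta)^s\gamma$ is well known, and $L^1$ estimates with rescaled test
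functions are familiar from \cite{HP,BV}. A related comparison between the mass
in a ball and a weighted tail appears, for bounded functions in an elliptic
setting, in \cite{US}. The first statement above is in essence a Liouville
theorem for $s$-subharmonic functions, which could also be derived from the
classical mean value inequality \cite{La,Si}. In fact, for $N>2s$, the function
$\int_1^\infty\gamma_R\,R^{2s-N-1}dR$ is a multiple of the fundamental solution
smoothed near its pole, similar to the one used by Silvestre \cite{Si}. The
contribution of this note is the observation that averaging in $R$ replaces
both parts of the proof in \cite{PV}.

\medskip
Section \ref{s2} contains the definitions and statements. The parabolic results
are proved in Section \ref{s3}. In Section \ref{s4} the same lemmas are applied
to the equation
\begin{equation}\label{ell}
(-\Delta)^su+\rho\,c\,u=0\quad\text{in }\RN .
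\end{equation}

\section{Mathematical framework and results}\label{s2}

Let $\Ls:=L^1_{N+2s}(\RN)$, with norm
$\|f\|_{\Ls}:=\int_\RN|f|\jx^{-N-2s}dx$. We call $f$ \emph{admissible} if
$f\in\Ls$ and, for some small $\delta>0$, $f\in C^{2s+\delta}_{loc}(\RN)$ when
$s<\frac12$, or $f\in C^{1,2s+\delta-1}_{loc}(\RN)$ when $s\ge\frac12$.

For $\e>0$ let $k_\e(z):=C_{N,s}|z|^{-N-2s}\mathbf 1_{\{|z|>\e\}}$, where
$C_{N,s}>0$ is the usual normalizing constant. For continuous $f\in\Ls$ set
\begin{equation}\label{Le}
\begin{split}
L_\e f(x)&:=\int_\RN[f(y)-f(x)]\,k_\e(x-y)\,dy\\
&\phantom{:}=\frac12\int_\RN[f(x+z)+f(x-z)-2f(x)]\,k_\e(z)\,dz .
\end{split}
\end{equation}
If $f$ is admissible, the last bracket is $O(|z|^{2s+\delta})$ as $z\to0$,
locally uniformly in $x$. Hence the principal value
\[
Lf:=-(-\Delta)^sf=\lim_{\e\to0}L_\e f
\]
exists, and the convergence is locally uniform.

The hypotheses on the density are
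\begin{equation}\tag{$H_0$}
\begin{cases}
\text{(i)} & \rho\in C(\RN)\text{ and }\rho>0\text{ in }\RN;\\
\text{(ii)} & \rho(x)\ge K\jx^{-\alpha}\text{ in }\RN,
\text{ for some }K>0,\ \alpha\in\R .
\end{cases}
\end{equation}
The next definitions are those of \cite[Definitions 2.1--2.3]{PV}, except that
for $s<\frac12$ we ask only for local H\"older continuity.

\begin{definition}\label{defp}
A \emph{solution} of \eqref{par} is a function $u$ such that
\begin{itemize}
\item[(i)] $u\in C(\bar S_T)\cap L^1((0,T),\Ls)$,
$\partial_tu\in C(S_T)\cap L^1_{loc}(\bar S_T)$, and $u(\cdot,t)$ is admissible
for each $t\in(0,T]$;
\item[(ii)] $\rho\,\partial_tu=Lu$ at every point of $S_T$, and $u(\cdot,0)=0$.
\end{itemize}
\end{definition}

\begin{definition}
Given $c\in C(\RN)$, a \emph{solution} of \eqref{ell} is an admissible function
$u$ such that $Lu=\rho\,c\,u$ at every point of $\RN$.
\end{definition}

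\subsection{Parabolic equations: results}

We begin with a general criterion.

\begin{proposition}\label{crit}
Assume $(H_0)$-{\rm(i)} and let $u$ be a solution of \eqref{par}. Then
$u\equiv0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $u\in L^p_N(S_T)$ for some $p\ge1$;
\item[\rm(b)] $(H_0)$-{\rm(ii)} holds with $\alpha<2s$.
\end{itemize}
\end{proposition}

The theorem of \cite{PV} follows from it at once.

\begin{theorem}[Punzo and Valdinoci]\label{main}
Assume $(H_0)$. Let $p\ge1$ and let $u\in L^p_\beta(S_T)$ be a solution of
\eqref{par}. Then $u\equiv0$ in $S_T$ under any one of these conditions:
\begin{itemize}
\item[\rm(i)] $0<\beta\le N-2s$ and $\alpha\in\R$;
\item[\rm(ii)] $N-2s<\beta<N$ and $\alpha\le2s$;
\item[\rm(iii)] $\beta=N$, and either $\alpha<2s$ or $(H_0)$-{\rm(ii)} is
replaced by $\rho\ge K\jx^{-2s}\log(1+|x|^2)$;
\item[\rm(iv)] $\beta>N$ and $\alpha+\beta\le N+2s$.
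\end{itemize}
\end{theorem}

In \cite{PV} it is also assumed that $|u(\cdot,t)|^p\in\Ls$ for every $t>0$.
We shall not need this.

\begin{remark}\label{norm}
In the arXiv text of \cite{PV}, hypothesis $(H_0)$-(ii) is printed with
$(1+|x|^2)^{-\alpha}$. The introduction of that paper, its proof of the theorem,
and the later restatements in \cite{PV2,MP} all use $(1+|x|^2)^{-\alpha/2}$, as
we do.

With the printed exponent, Proposition \ref{crit} still gives (i)--(iii), and it
gives (iv) for $\alpha<s$. Remark \ref{critical} gives (iv) for $\alpha=s$. The
range $\alpha>s$ cannot be intended in (iv). Indeed, if $N>2s$ and
$\rho=\jx^{-a}$ with $a>2s$, then \eqref{par} has nonzero bounded viscosity
solutions \cite{PV2}, and these belong to $L^p_\beta(S_T)$ for all $\beta>N$.
\end{remark}

\subsection{Elliptic equations: results}

Here $C_0=C_0(N,s)$ is the constant of Lemma \ref{cutoff}.

\begin{theorem}\label{thell}
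Assume $(H_0)$-{\rm(i)} and let $c\in C(\RN)$ be positive. Let $p\ge1$ and let
$u$ be a solution of \eqref{ell}. Then $u\equiv0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $u\in L^p_N(\RN)$;
\item[\rm(b)] $|u|^p\in\Ls$, $(H_0)$-{\rm(ii)} holds with $\alpha<2s$, and
$c\ge c_0$ for a constant $c_0$ such that
\[
p\,c_0K>C_0\,\frac{N+2s-\alpha}{2s-\alpha}.
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.8]{PV}, the elliptic analogue of Theorem
\ref{main}, and removes its assumption that $p\,c_0K$ be large in cases (ii)
and (iii).

\begin{corollary}\label{corell}
Let $N>2s$, assume $(H_0)$ with $\alpha\le2s$, and let $c\in C(\RN)$ satisfy
$c\ge c_0>0$. Let $\phi:=|\cdot|^{2s-N}*F$, where $0\le F\in C_c^\infty(\RN)$
and $F\not\equiv0$. If $u$ solves \eqref{ell} and
$\int_\RN|u|^pc\,\rho\,\phi\,dx<\infty$ for some $p\ge1$, then $u\equiv0$.
\end{corollary}

This corresponds to \cite[Theorem 2.11]{PV}. No bound on $\alpha$ is printed in
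that statement, but its proof rests on \cite[Lemma 4.2]{PV}, which requires
$\alpha<2s$ in our notation.

\section{Parabolic equations: proofs}\label{s3}

\subsection{Preliminary results}

Let $B_r:=\{|x|<r\}$. Fix a radial function $\gamma\in C_c^\infty(\RN)$,
nonincreasing in $|x|$, with $\gamma=1$ in $B_1$ and $\gamma=0$ outside $B_2$.
Put
\[
\gamma_R(x):=\gamma(x/R),\qquad g:=L\gamma .
\]
Then $g$ is radial and $L\gamma_R(x)=R^{-2s}g(x/R)$.

\begin{lemma}\label{cutoff}
There is $C_0>0$ such that, for all $R\ge1$, $\e>0$ and $x\in\RN$,
\begin{equation}\label{size}
|L_\e\gamma_R(x)|\le C_0R^N\jx^{-N-2s},\qquad
|L\gamma_R(x)|\le C_0R^N\jx^{-N-2s}.
\end{equation}
In particular, $g$ is bounded and integrable. Moreover,
\begin{equation}\label{sign}
\int_{B_r}g\,dx\le0\quad\text{for all }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\gamma(x+z)+\gamma(x-z)-2\gamma(x)|\le C\min\{1,|z|^2\}$. So, by
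\eqref{Le}, $L_\e\gamma$ is bounded uniformly in $\e$. If $|x|\ge4$, then
\[
0\le L_\e\gamma(x)=\int_{B_2}\gamma(y)\,k_\e(x-y)\,dy
\le C_{N,s}|B_2|\,(|x|/2)^{-N-2s}.
\]
Thus $|L_\e\gamma|\le C_0\jx^{-N-2s}$ for all $\e>0$. Now \eqref{size} follows
from $L_\e\gamma_R(x)=R^{-2s}(L_{\e/R}\gamma)(x/R)$ and
$\langle x/R\rangle\ge\jx/R$.

Next, consider
\[
\int_{B_r}L_\e\gamma\,dx=\int_{B_r}\int_\RN[\gamma(y)-\gamma(x)]\,k_\e(x-y)\,dy\,dx .
\]
The part with $y\in B_r$ vanishes by antisymmetry. In the remaining part
$|y|>|x|$, so $\gamma(y)\le\gamma(x)$. Letting $\e\to0$ gives \eqref{sign}.
\end{proof}

For $p\ge1$ let $G(r):=|r|^p$, with the convention $G'(0)=0$ when $p=1$.

\begin{lemma}\label{kato}
If $f$ is admissible and $|f|^p\in\Ls$, then for all $R\ge1$
\[
\int_\RN\gamma_R\,G'(f)\,Lf\,dx\le\int_\RN|f|^p\,L\gamma_R\,dx .
\]
\end{lemma}

\begin{proof}
By convexity $G'(a)(b-a)\le G(b)-G(a)$, so $G'(f)L_\e f\le L_\e(|f|^p)$. Since
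$L_\e w=k_\e*w-\|k_\e\|_{L^1}w$ and $k_\e$ is even, Tonelli's theorem yields
\[
\int_\RN\gamma_R\,G'(f)\,L_\e f\,dx\le\int_\RN\gamma_R\,L_\e(|f|^p)\,dx
=\int_\RN|f|^p\,L_\e\gamma_R\,dx .
\]
Let $\e\to0$. On the left, $L_\e f\to Lf$ uniformly on the support of
$\gamma_R$. On the right, \eqref{size} gives dominated convergence.
\end{proof}

The last lemma is the averaging step.

\begin{lemma}\label{average}
Let $v,w\ge0$ be measurable, with $w\in\Ls$, and suppose that
\begin{equation}\label{vw}
\int_\RN v\,\gamma_R\,dx\le\int_\RN w\,L\gamma_R\,dx\quad\text{for all }R\ge1 .
\end{equation}
\begin{itemize}
\item[\rm(a)] If $w\in L^1_N(\RN)$, then $v=0$ almost everywhere.
\item[\rm(b)] For every $\sigma>N$,
$\displaystyle\int_\RN v\,\jx^{-\sigma}dx\le\frac{C_0\,\sigma}{\sigma-N}\,\|w\|_{\Ls}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ be bounded and radial, and let $x\ne0$. The substitution $r=|x|/R$
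and polar coordinates give
\begin{equation}\label{polar}
\int_1^\infty h\Big(\frac xR\Big)\frac{dR}{R^{N+1}}
=\frac1{|x|^N}\int_0^{|x|}h\Big(r\frac{x}{|x|}\Big)r^{N-1}dr
=\frac1{N|B_{|x|}|}\int_{B_{|x|}}h\,dy .
\end{equation}
For $h=|g|$ this is at most $C\jx^{-N}$, because $g$ is bounded and integrable.
For $h=g$ it is nonpositive, by \eqref{sign}. Multiply \eqref{vw} by
$R^{2s-N-1}$ and integrate over $(1,\infty)$. Since $w\in L^1_N(\RN)$, the bound
for $h=|g|$ justifies Fubini's theorem on the right, and we obtain
\[
\int_1^\infty R^{2s-N-1}\Big(\int_\RN v\,\gamma_R\,dx\Big)dR
\le\int_\RN w(x)\Big(\int_1^\infty g\Big(\frac xR\Big)\frac{dR}{R^{N+1}}\Big)dx\le0 .
\]
Hence $\int_\RN v\,\gamma_R\,dx=0$ for almost every $R>1$, and so $v=0$ almost
everywhere.

\smallskip
(b) Since $\gamma_R(x)=1$ for $R\ge\jx$, we have
$\jx^{-\sigma}\le\sigma\int_1^\infty\gamma_R(x)R^{-\sigma-1}dR$. By Tonelli's
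theorem, \eqref{vw} and \eqref{size},
\[
\int_\RN v\,\jx^{-\sigma}dx
\le\sigma\int_1^\infty R^{-\sigma-1}\,C_0R^N\|w\|_{\Ls}\,dR
=\frac{C_0\,\sigma}{\sigma-N}\,\|w\|_{\Ls}. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{crit}}

In case (a) let $p$ be the given exponent. In case (b) take $p=1$. In both cases
$|u|^p\in L^1((0,T),\Ls)$, by hypothesis in (a) and by Definition \ref{defp}
in (b). So, for almost every $t$, Lemma \ref{kato} applies to $f=u(\cdot,t)$
and gives
\begin{equation}\label{fixedt}
\int_\RN\gamma_R\,\rho\,G'(u)\,\partial_tu\,dx\le\int_\RN|u|^p\,L\gamma_R\,dx .
\end{equation}
By Definition \ref{defp}, for almost every $x$ the function $u(x,\cdot)$ is
absolutely continuous on $[0,T]$ and vanishes at $0$. Therefore
$\int_0^\tau G'(u)\,\partial_tu\,dt=|u(x,\tau)|^p$ for $\tau\in(0,T]$. Both
integrands in \eqref{fixedt} belong to $L^1(S_T)$, the first because
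$u\in C(\bar S_T)$ and $\partial_tu\in L^1_{loc}(\bar S_T)$, the second by
\eqref{size}. Integrating over $(0,\tau)$ we obtain \eqref{basic}, which is
\eqref{vw} with
\[
v:=\rho\,|u(\cdot,\tau)|^p,\qquad w:=\int_0^\tau|u(\cdot,t)|^p\,dt .
\]

In case (a) we have $w\in L^1_N(\RN)$, so $v=0$ by Lemma \ref{average}(a).
Since $\rho>0$ and $\tau$ is arbitrary, $u\equiv0$.

In case (b) let $m(t):=\|u(\cdot,t)\|_{\Ls}$ and $\sigma:=N+2s-\alpha>N$. Then
$\rho\,\jx^{-\sigma}\ge K\jx^{-N-2s}$, and Lemma \ref{average}(b) gives
\[
K\,m(\tau)\le\frac{C_0\,\sigma}{\sigma-N}\int_0^\tau m(t)\,dt
\quad\text{for all }\tau\in(0,T].
\]
Since $m\in L^1(0,T)$, Gronwall's lemma gives $m\equiv0$. \qed

\subsection{Proof of Theorem \ref{main}}

In cases (i), (ii) and (iii) we have $\beta\le N$. Hence $u\in L^p_N(S_T)$, and
Proposition \ref{crit}(a) applies. In case (iv) we have
$\alpha\le N+2s-\beta<2s$, and Proposition \ref{crit}(b) applies. \qed

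\begin{remark}\label{critical}
The following addition is not needed for Theorem \ref{main}. \emph{If $(H_0)$
holds with $\alpha=2s$, then every solution $u\in L^p_\beta(S_T)$ with
$\beta<N+2s$ vanishes.}

Indeed, after increasing $\beta$ we may assume $\sigma:=\beta-2s\in(0,N)$. For
$R\ge1$, the bound on $g$ gives $|L\gamma_R|\le CR^N(R+\jx)^{-N-2s}$. With
$R=\jx r$ we find
\[
\int_1^\infty|L\gamma_R(x)|\,R^{-\sigma-1}dR
\le C\jx^{-\beta}\int_0^\infty\frac{r^{N-\sigma-1}}{(1+r)^{N+2s}}\,dr
=C'\jx^{-\beta}.
\]
Inequality \eqref{basic} holds as before, since $\beta<N+2s$. Integrate it
against $\sigma R^{-\sigma-1}$ as in Lemma \ref{average}(b), and put
$m(t):=\int_\RN|u(x,t)|^p\jx^{-\beta}dx$. We get
$Km(\tau)\le\sigma C'\int_0^\tau m\,dt$, so $m\equiv0$.
\end{remark}

\section{Elliptic equations: proofs}\label{s4}

\subsection{Proof of Theorem \ref{thell}}

In both cases $|u|^p\in\Ls$. Since $G'(u)\,Lu=p\,\rho\,c\,|u|^p$, Lemma
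\ref{kato} gives \eqref{vw} with $v:=p\,\rho\,c\,|u|^p$ and $w:=|u|^p$. In case
(a), Lemma \ref{average}(a) yields $v=0$, and so $u\equiv0$. In case (b), Lemma
\ref{average}(b) with $\sigma=N+2s-\alpha$ yields
\[
p\,c_0K\,\|w\|_{\Ls}\le C_0\,\frac{N+2s-\alpha}{2s-\alpha}\,\|w\|_{\Ls},
\]
which forces $w=0$. \qed

\subsection{Proof of Corollary \ref{corell}}

For $y$ in the support of $F$ we have $|x-y|\le C\jx$. Hence
$\phi\ge\kappa\jx^{2s-N}$ for some $\kappa>0$. As $\alpha\le2s$, it follows that
$c\,\rho\,\phi\ge c_0K\kappa\jx^{-N}$. Thus $u\in L^p_N(\RN)$, and Theorem
\ref{thell}(a) applies. \qed

\end{document}
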